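# The Gaussian central limit theorem for stochastic recurrence equations: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of iid random variables are asymptotically normal exactly when the truncated second moment is slowly varying. We prove the corresponding theorem for the stationary solution to $X_t=A_tX_{t-1}+B_t$ in any dimension, assuming only that the products of the matrices $A_t$ are a.s. summable. No moment, mixing, regular variation or irreducibility condition is imposed. In dimension one the central limit theorem holds if and only if the marginal law is in the domain of attraction of the normal law. In higher dimension a linear functional satisfies it if and only if iid copies of an explicit random variable do, and the norming constants are the same. For square-integrable coefficients the criterion says that a certain spectral radius is at most one. We also obtain necessary and sufficient conditions for monotone non-linear recursions and for GARCH processes of any order. Sufficiency comes from an invariance principle for general stationary time series with possibly infinite variance.

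*MSC2020 subject classifications:* Primary 60F05; Secondary 60F17, 60H25, 60J05, 62M10.

## 1. Introduction

### 1.1. The domain of attraction of the normal law

For a random variable or vector $Y$ put $L_Y(x)=\mathbb E[|Y|^2\wedge x^2]$. We write $Y\in\mathcal D$ if $Y=0$ a.s. or
$$x^2\,\mathbb P(|Y|>x)=o(L_Y(x)),\qquad x\to\infty. \tag{1.1}$$
Relation (1.1) is equivalent to slow variation of $L_Y$. It holds when the variance is finite, when the tail is regularly varying with index 2, and for many irregular tails. For a non-degenerate real $Y\in\mathcal D$ and large $n$, let $a_n^Y$ be the positive solution to
$$n\,L_{Y-\mathbb E[Y]}(a)=a^2. \tag{1.2}$$

Let $(Y_t)$ be a real strictly stationary sequence with generic element $Y$, and put $S_n=Y_1+\dots+Y_n$. We say that $(Y_t)$ *satisfies the central limit theorem* (CLT) if
$$\frac{S_n-b_n}{a_n}\xrightarrow{d}N(0,1)\qquad\text{for some }0<a_n\to\infty,\ b_n\in\mathbb R. \tag{1.3}$$
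By the theorem of Lévy, Feller and Khintchine, an iid sequence satisfies the CLT if and only if $Y$ is non-degenerate and belongs to $\mathcal D$. One can then take $a_n=a_n^Y$ and $b_n=n\mathbb E[Y]$; see Feller (1971), Section XVII.5.

### 1.2. Aims of the paper

We look for a criterion of this kind for time series. Our main object is the stationary solution to the affine stochastic recurrence equation
$$X_t=A_tX_{t-1}+B_t,\qquad t\in\mathbb Z, \tag{1.4}$$
where the $(A_t,B_t)$ are iid pairs of a real $d\times d$ matrix and a vector. Buraczewski et al. (2016) survey this model. With $\Pi_t=A_t\cdots A_1$ and $\Pi_0=I$, our only assumption is
$$\sum_{t\ge0}\|\Pi_t\|<\infty\quad\text{a.s.} \tag{1.5}$$
This holds whenever the top Lyapunov exponent is negative. For $d=1$ it follows from the existence of a stationary solution, unless the maps have a common fixed point; see Goldie and Maller (2000). We prove the following results.

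**1.** *The multivariate case* (Theorem 3.1). A functional $v^\top X_t$ satisfies the CLT if and only if it differs by an explicit telescoping term from a non-degenerate $D_t\in\mathcal D$. The norming constants are those of iid copies of $D$.

**2.** *The univariate case* (Theorem 3.4). A non-degenerate solution satisfies the CLT if and only if $X\in\mathcal D$. With normalization $a_n^X$ the limit variance always equals $(1+\mathbb E[A])/(1-\mathbb E[A])$.

**3.** *Square-integrable coefficients* (Theorem 3.6). Apart from a trivial case, the CLT holds if and only if $\mathbb E[A\otimes A]$, compressed to an explicit subspace, has spectral radius at most one.

**4.** *Non-linear models* (Theorems 4.1 and 4.2). The condition $X\in\mathcal D$ is also necessary and sufficient for monotone contractive recursions on the line. A stationary GARCH process of any order satisfies the invariance principle if and only if its coefficients sum to at most one.

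Earlier work on (1.4) with infinite variance gives sufficient conditions. Guivarc'h and Le Page (2008) obtained a Gaussian limit with normalization $\sqrt{n\log n}$ for $d=1$ under Kesten-type conditions with tail index 2. Their spectral method was carried over to similarities by Buraczewski et al. (2010), to asymptotically linear Lipschitz maps by Mirek (2011), and to invertible, strongly irreducible and proximal matrices by Gao et al. (2015). Jakubowski and Szewczak (2021) treated GARCH(1,1) through truncated moments, without Kesten's regularity conditions.

Our starting point is Matsui and Mikosch (2025). They study regularly varying series with index 2 by means of mixing and precise large deviations, and they treat (1.4) for $d=1$ separately in the Kesten–Goldie and Grincevičius–Grey cases. Their general criterion is necessary and sufficient under mixing, but it involves the laws of growing block sums. Other sufficient conditions with infinite variance are due to Bradley (1988) and Peligrad (1990) for $\rho$- and $\varphi$-mixing sequences, and to Peligrad and Sang (2013) for linear processes. Solutions to (1.4) need not even be strongly mixing; see Andrews (1984). The closest converse known to us is the characterization by Gouëzel (2010) for Gibbs–Markov maps, which does not cover (1.4).

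The main difficulty is necessity. At the outset we have no moments, hence no martingale approximation, and large values may cancel in the sum. We identify the directions in which cancellation is impossible and prove a maximal inequality for them. A count of visits to dyadic shells then turns bounds on maxima into bounds on tails. Thus the moments and the martingale structure are deduced from the CLT itself.

Section 2 contains the general invariance principle and the tools for the converse. Section 3 treats (1.4), and Section 4 the non-linear models. The appendix gives a criterion for membership of $\mathcal D$ that requires no renewal theory.

## 2. Preliminaries

Stationarity is meant in the strict sense. The letters $c>0$ and $\rho\in(0,1)$ denote constants that may change from line to line. We write $W$ for standard Brownian motion and $y^{(x)}=(y\wedge x)\vee(-x)$. Processes converge in the Skorokhod space on $[0,1]$.

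If $\xi$ is real and independent of $Y$, then
$$L_{Y+Y'}^{1/2}\le L_Y^{1/2}+L_{Y'}^{1/2},\qquad L_{\xi Y}\le \mathbb E[\xi^2\vee1]\,L_Y. \tag{2.1}$$
Let $0\neq Y\in\mathcal D$. Then $\mathbb E|Y|^p<\infty$ for $p<2$, and Karamata's theorem gives
$$x\,\mathbb E[|Y|\mathbf 1(|Y|>x)]=o(L_Y(x)). \tag{2.2}$$
If also $\mathbb E[\xi^2]<\infty$, then
$$\frac{x^2\,\mathbb P(|\xi Y|>x)}{L_Y(x)}\to0,\qquad \frac{L_{\xi Y}(x)}{L_Y(x)}\to\mathbb E[\xi^2]. \tag{2.3}$$
Indeed, given $\xi$, both ratios converge and are bounded by $\xi^2\vee1$.

We will consider recursions
$$X_t=\Psi_t(X_{t-1}),\qquad t\in\mathbb Z, \tag{2.4}$$
with iid random Lipschitz maps $\Psi_t$ of a closed subset of $\mathbb R^d$. Let $\Lambda_t$ be the Lipschitz constant of $\Psi_t\circ\dots\circ\Psi_1$. By a *stationary solution* we mean that $(X_t,\Psi_t)$ is stationary and $\mathcal F_t=\sigma(X_s,\Psi_s:s\le t)$ is independent of $(\Psi_s)_{s>t}$.

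A *coupled copy* of a stationary sequence $(Y_t)$ is a sequence $(Y_t^*)_{t\ge1}$ that has the law of $(Y_t)_{t\ge1}$ and is independent of $(Y_t)_{t\le0}$. For (2.4) we always take $X_t^*=\Psi_t(X^*_{t-1})$, where $X_0^*$ is a copy of $X_0$ independent of everything else.

### 2.1. An invariance principle

For a real stationary sequence with a coupled copy, put
$$\gamma_t(x)=\mathbb E\big[((1+|Y_0|)\wedge x)\,(|Y_t-Y_t^*|\wedge x)\big],\qquad t\ge1 .$$
Then
$$|\operatorname{cov}(Y_0^{(x)},Y_t^{(x)})|\le2\gamma_t(x). \tag{2.5}$$

Following Basrak and Segers (2009), we call $(Y_t)$ *regularly varying with index 2 and spectral tail process $(\Theta_t)$* if, given $|Y_0|>x$, the finite-dimensional laws of $(Y_t/x)$ converge to those of $(\xi\Theta_t)$. Here $|\Theta_0|=1$, and $\xi$ is independent of $(\Theta_t)$ with $\mathbb P(\xi>y)=y^{-2}$ for $y>1$.

**Theorem 2.1.** *Let $(Y_t)$ be real, stationary, centered and non-degenerate, with $Y\in\mathcal D$. Write $L=L_Y$ and $a_n=a_n^Y$. Assume that some coupled copy satisfies*
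$$\lim_{m\to\infty}\limsup_{x\to\infty}\frac1{L(x)}\sum_{t\ge m}\gamma_t(x)=0. \tag{2.6}$$
*Then $s^2(x)=L(x)^{-1}\sum_{h\in\mathbb Z}\operatorname{cov}(Y_0^{(x)},Y_h^{(x)})$ is bounded for large $x$, and $a_n^{-2}\sum_{t=1}^nY_t^2\xrightarrow{\mathbb P}1$. Moreover,*
$$a_n^{-1}S_{[n\,\cdot]}\xrightarrow{d}\sigma W$$
*along every sequence of integers $n$ on which $s^2(a_n)\to\sigma^2$. The limit $\sigma^2=\lim_{x\to\infty}s^2(x)$ exists in the following two cases.*

**1.** *If $\mathbb E[Y_h\mid Y_0]=r_hY_0$ for all $h\ge1$, then $\sigma^2=1+2\sum_{h\ge1}r_h$.*

**2.** *If $(Y_t)$ is regularly varying with index 2 and has infinite variance, then $\sigma^2=1+2\sum_{h\ge1}\mathbb E[\Theta_0\Theta_h]$.*

**Some comments.**

1. Condition (2.6) is an analogue at index 2 of the anti-clustering and coupling conditions used for stable limits by Bartkiewicz et al. (2011) and Matsui et al. (2023). It holds for every $m$-dependent sequence, since one can take $Y_t^*=Y_t$ for $t>m$.
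2. If $\liminf s^2(x)>0$, then $S_{[n\cdot]}/(s(a_n)a_n)\xrightarrow{d}W$ along the full sequence.
3. The proof uses the perturbed test function method (see Ethier and Kurtz (1986)) and Proposition 1 of Dedecker and Rio (2000). The latter states the following. Let $Z_k$ be centered, square-integrable and adapted to a filtration with conditional expectations $\mathbb E_k$. Put $T_k=Z_1+\dots+Z_k$, $T_k^+=\max(0,T_1,\dots,T_k)$ and $\chi_k=\mathbf 1(T_k^+>\lambda)$, where $\lambda\ge0$. Then
$$\mathbb E[(T_N^+-\lambda)_+^2]\le4\sum_{k=1}^N\mathbb E\big[\chi_k\big(Z_k^2+2|Z_k\,\mathbb E_k[T_N-T_k]|\big)\big]. \tag{2.7}$$

*Proof.* *Truncation.* By (2.2) we can choose $\varepsilon_n\downarrow0$ so slowly that $x_n=\varepsilon_na_n\to\infty$, $L(x_n)\sim L(a_n)$ and $n\mathbb E[|Y|\mathbf 1(|Y|>x_n)]=o(a_n)$. Put
$$Z_t=\big(Y_t^{(x_n)}-\mathbb E[Y^{(x_n)}]\big)/a_n,\qquad T_k=Z_1+\dots+Z_k,$$
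and define $Z_t^*$ in the same way from $Y_t^*$. Then $|Z_t|\le2\varepsilon_n$, $n\mathbb E[Z_0^2]\to1$ and $\sum_{t\le n}\mathbb E|Z_t-Y_t/a_n|\to0$. It therefore suffices to study $(Z_t)$. Let
$$\theta_n(m)=n\sum_{t\ge m}\mathbb E\big[(|Z_0|+a_n^{-1})|Z_t-Z_t^*|\big],\qquad\theta(m)=\limsup_n\theta_n(m).$$
By (2.6), $\theta(m)\to0$. The Cauchy–Schwarz inequality, applied to finitely many initial terms, gives $\theta(1)<\infty$. In the same way (2.5) shows that $s^2$ is bounded. Since
$$\mathbb E[(Y^{(a_n)}-Y^{(x_n)})^2]\le L(a_n)-L(x_n)=o(L(a_n)),$$
a termwise comparison and (2.6) give $s^2(x_n)-s^2(a_n)\to0$.

Let $\mathbb E_k$ denote conditioning on $(Y_t)_{t\le k}$, and put
$$g_k=\sum_{h\ge1}\mathbb E_k[Z_{k+h}],\qquad Q_k=Z_k^2+2Z_kg_k,\qquad\overline Q_k=Z_k^2+2|Z_k|\sum_{h\ge1}|\mathbb E_k[Z_{k+h}]|.$$
As $\mathbb E_0[Z_h]=\mathbb E_0[Z_h-Z_h^*]$, we have $\mathbb E|g_0|\le a_n\theta_n(1)/n\to0$ and $n\mathbb E[\overline Q_0]=O(1)$. Along the given sequence, $n\mathbb E[Q_0]\to\sigma^2$.

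*Laws of large numbers.* Let $N=[\delta n]$ with $0<\delta\le1$, and fix $h\ge0$. For $j\ge1$,
$$\begin{aligned}|\operatorname{cov}(Z_{-h}Z_0,Z_jZ_{j+h})|&=\big|\mathbb E[Z_{-h}Z_0(Z_jZ_{j+h}-Z_j^*Z_{j+h}^*)]\big|\\&\le4\varepsilon_n^2\,\mathbb E\big[|Z_0|(|Z_j-Z_j^*|+|Z_{j+h}-Z^*_{j+h}|)\big].\end{aligned}$$
The remaining $2h+1$ autocovariances of $(Z_kZ_{k+h})_k$ are $O(\varepsilon_n^2/n)$. Hence $\sum_{k\le N}Z_kZ_{k+h}$ has variance $O(\varepsilon_n^2)$.

For $h\geq1$ the variables $Z_k(Z_{k+h}-\mathbb E_k[Z_{k+h}])$ are centered, uncorrelated at lags at least $h$, and of variance $O(\varepsilon_n^2/n)$. The terms with $h\ge m$ contribute at most $2\theta_n(m)$ in $L^1$ to $\sum_{k\le N}Q_k$. Consequently
$$\sum_{k\le N}Z_k^2\to\delta,\qquad\sum_{k\le N}Q_k\to\delta\sigma^2\qquad\text{in }L^1. \tag{2.8}$$

Let $\chi_k$ be adapted, with $0\le\chi_k\le\chi\le1$. Then $2\mathbb E[\chi_k|Z_k||\mathbb E_k[Z_{k+h}]|]\le\mathbb E[\chi(Z_k^2+Z_{k+h}^2)]$. Using this for $h<m$, we obtain from (2.8)
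$$\sum_{k\le N}\mathbb E[\chi_k\overline Q_k]\le2\delta\big(m\,\mathbb E[\chi]+\theta(m)\big)+o(1). \tag{2.9}$$

*Tightness.* Apply (2.7) to $\pm Z_k$. The choice $\lambda=0$ gives $\limsup_n\mathbb E[\max_{k\le N}T_k^2]\le c\delta$. For $\lambda>0$, (2.7) and (2.9) then give
$$\limsup_n\mathbb P\big(\max_{k\le N}|T_k|>2\lambda\big)\le c\lambda^{-2}\delta\,\big(m\delta\lambda^{-2}+\theta(m)\big).$$
Since $m$ is arbitrary, the left side is $o(\delta)$ as $\delta\to0$. By stationarity, $(T_{[n\cdot]})$ is tight with continuous limits.

*Finite-dimensional laws.* Fix $u\in\mathbb R$. Let $H=H_n$ be a function of $(Y_t)_{t\le0}$ with $|H|\le1$, and put $e_k=He^{iuT_k}$. Since $g_{k-1}=\mathbb E_{k-1}[Z_k+g_k]$,
$$\begin{aligned}\mathbb E[e_k(1+iug_k)]-\mathbb E[e_{k-1}(1+iug_{k-1})]&=\mathbb E\big[e_{k-1}\{e^{iuZ_k}-1-iuZ_k+iug_k(e^{iuZ_k}-1)\}\big]\\&=-\tfrac{u^2}2\,\mathbb E[e_{k-1}Q_k]+O(\varepsilon_n/n).\end{aligned}$$
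Sum over $k\le N$ and replace $e_{k-1}$ by $H$ on the right. By (2.9) with $\chi_k=1\wedge|uT_{k-1}|$, the replacement costs at most $c\delta(m\sqrt\delta+\theta(m))+o(1)$. Now use (2.8) and take the supremum over $H$. This gives
$$\limsup_n\mathbb E\big|\mathbb E_0[e^{iuT_{[\delta n]}}]-e^{-u^2\sigma^2\delta/2}\big|=o(\delta),\qquad\delta\to0.$$
Condition successively on $j$ blocks with $\delta=t/j$, and let $j\to\infty$. It follows that $\mathbb E_0[e^{iuT_{[nt]}}]\to e^{-u^2\sigma^2t/2}$ in $L^1$. Hence the limit has independent Gaussian increments with variance parameter $\sigma^2$.

*The variance.* Put $F_h(x)=\mathbb E[Y_0^{(x)}Y_h^{(x)}]$, so that $F_0=L$. In view of (2.5), (2.6) and $\mathbb E[Y^{(x)}]\to0$, it suffices to find the limit of $F_h/L$ for each $h$. In case 1, (2.2) gives
$$F_h(x)=\mathbb E[Y_0^{(x)}Y_h]+o(L(x))=(r_h+o(1))L(x).$$

In case 2 let $f(y,z)=y^{(2)}z^{(2)}-y^{(1)}z^{(1)}$. This function is bounded and continuous, vanishes on $[-1,1]^2$, and satisfies $|f(y,z)|\le3|y|$. Splitting at $|Y_0|=\varepsilon x$ and letting $\varepsilon\downarrow0$, we get
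$$\frac{F_h(2x)-F_h(x)}{x^2\,\mathbb P(|Y|>x)}=\frac{\mathbb E[f(Y_0/x,Y_h/x)]}{\mathbb P(|Y|>x)}\to\int_0^\infty\mathbb E[f(r\Theta_0,r\Theta_h)]\,\frac{2\,dr}{r^3}.$$
By Frullani's formula the integral equals $2\log2\cdot\mathbb E[\Theta_0\Theta_h]$. Divide by the same relation for $h=0$ and sum the dyadic increments. Since $L\to\infty$, we obtain $F_h/L\to\mathbb E[\Theta_0\Theta_h]$. ∎

The next lemma shows that contraction implies (2.6), however fast or slowly $L$ grows.

**Lemma 2.2.** *Suppose $|Y_t-Y_t^*|\le K_tR$, where $K_t,R\ge0$ and $K_t$ is independent of $(Y_0,R)$. Then, with an absolute constant $c$,*
$$\gamma_t(x)\le c\,\|K_t\wedge1\|_2\,\big(1+L_Y(x)+L_R(x)+x\,\mathbb E[(R-x)_+]\big). \tag{2.10}$$
*In particular, (2.6) holds if $0\ne Y\in\mathcal D$, $L_R=O(L_Y)$ and $\sum_t\|K_t\wedge1\|_2<\infty$. The last condition holds if $\mathbb E[K_t^q]\le c\rho^t$ for some $q\in(0,2]$.*

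*Proof.* Let $\xi=(1+|Y_0|)\wedge x$, so that $\mathbb E[\xi^2]\le2+2L_Y(x)$. The event $\{K_t\le1\}$ contributes at most $\mathbb E[K_t\wedge1]\,\mathbb E[\xi R]$ to $\gamma_t(x)$, and
$$\mathbb E[\xi R]\le\mathbb E[\xi^2]+L_R(x)+x\,\mathbb E[(R-x)_+].$$
By the Cauchy–Schwarz inequality and (2.1), the event $\{K_t>1\}$ contributes at most $2(\mathbb P(K_t>1)\,\mathbb E[\xi^2]\,L_Y(x))^{1/2}$. This proves (2.10). Under the additional assumptions, Karamata's theorem gives
$$x\,\mathbb E[(R-x)_+]\le x\int_x^\infty y^{-2}L_R(y)\,dy=O(L_Y(x)).\qquad∎$$

### 2.2. Two lemmas for the converse

**Lemma 2.3.** *Let $(M_n-b_n)/a_n\xrightarrow{d}N(0,1)$ with $a_n\to\infty$, and put $M_0=a_0=b_0=0$. Suppose that for $0\le k\le n$,*
$$M_n=M_k+M'_{k,n}+\Delta_{k,n},$$
*where $M'_{k,n}$ is a copy of $M_{n-k}$ independent of $M_k$, and the family $(\Delta_{k,n})$ is tight. Then, uniformly in $k\le n$,*
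$$a_k^2+a_{n-k}^2\sim a_n^2,\qquad b_k+b_{n-k}=b_n+o(a_n).$$
*In particular, $a_{2n}\sim\sqrt2\,a_n$, the family $((M_k-b_k)/a_n)_{k\le n}$ is tight, and $\max_{k\le n}|b_k-b_{k-1}|=o(a_n)$.*

*Proof.* Take any sequence $k=k_n$. Passing to a subsequence, we may assume that either $k$ and $n-k$ both tend to infinity, or one of them is constant. In both cases
$$\frac{M_n-b_k-b_{n-k}}{(a_k^2+a_{n-k}^2)^{1/2}}\xrightarrow{d}N(0,1).$$
Now apply the convergence of types theorem. ∎

**Lemma 2.4.** *Assume $a_{2n}\sim\sqrt2\,a_n$, and let $n$ run through the powers of two.*

**1.** *Let $(V_t)$ be a stationary solution to a recursion (2.4) with $\Lambda_t\to0$ a.s. If*
$$\limsup_n\mathbb P\big(\max_{t\le n}|V_t|>\lambda a_n\big)=o(\lambda^{-2}),\qquad\lambda\to\infty, \tag{2.11}$$
*then $\mathbb E|V|^p<\infty$ for $p<2$, and $n\,\mathbb E[|V|\mathbf 1(|V|>a_n)]=o(a_n)$.*

**2.** *If $n\mathbb P(|Y|>a_n)\to0$ and $\liminf_n nL_Y(a_n)/a_n^2>0$, then $Y\in\mathcal D$.*

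*Proof.* **1.** Split $\{1,\dots,n\}$ into $2^l$ equal blocks and use $a_n\sim2^{l/2}a_{n/2^l}$. By (2.11),
$$\limsup_n\mathbb P\big(\max_{t\le n}|V_t|>\varepsilon a_n\big)\le2^l\,o(2^{-l}),\qquad l\to\infty.$$
Hence $\max_{t\le n}|V_t|/a_n\xrightarrow{\mathbb P}0$.

Choose $m$ with $\mathbb P(\sup_{t\ge m}\Lambda_t>1/5)\le1/4$. The chain started at $y$ satisfies $|V_t^y|\le|V_t|+\Lambda_t(|y|+|V_0|)$. For large $n$, the event $\max_{0\le t\le n}|V_t|\le a_n/2$ has probability at least $3/4$. So for every $|y|\le2a_n$, with probability at least $1/2$, we have $|V_t^y|\le a_n$ for all $m\le t\le n$.

Let $J$ be the number of $t\le n$ with $a_n<|V_t|\le2a_n$. The strong Markov property at the $(jm+1)$th such time gives $\mathbb P(J>(j+1)m)\le\frac12\mathbb P(J>jm)$. Therefore
$$n\,\mathbb P(a_n<|V|\le2a_n)=\mathbb E[J]\le2m\,\mathbb P(J>0)\to0.$$
Since $a_{2n}/a_n\to\sqrt2$, the shells $(a_{2^jn},2a_{2^jn}]$, $j\ge0$, cover $(a_n,\infty)$ for large $n$. Summation over them gives $\mathbb E[|V|^p\mathbf 1(|V|>a_n)]=o(a_n^p/n)$ for every $p<2$.

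**2.** For $a_n\le x\le a_{2n}$ and large $n$, we have $x^2\mathbb P(|Y|>x)\le4a_n^2\mathbb P(|Y|>a_n)=o(L_Y(a_n))$, while $L_Y(a_n)\le L_Y(x)$. ∎

## 3. Affine stochastic recurrence equations

In this section $(X_t)$ is a stationary solution to (1.4), and (1.5) holds. The coefficients $A_t$ and $B_t$ may be dependent, and $A_t$ may be singular.

We assume that $X$ is not carried by an affine hyperplane. This is no restriction: the smallest affine subspace carrying $X$ is a.s. invariant under $x\mapsto Ax+B$, and we may restrict the recursion to it.

### 3.1. The general case

Fix $v\in\mathbb R^d$ and let $Y_t=v^\top X_t$. Put
$$C=\sum_{t\ge0}\Pi_t^\top v. \tag{3.1}$$
A change of $X_0$ by $x$ changes $Y_0,Y_1,\dots$ by amounts that add up to $C^\top x$. The same companion series appears in Guivarc'h and Le Page (2008) and Gao et al. (2015). For $w\in\mathbb R^d$ define
$$D_t=Y_t+(w-v)^\top(X_t-X_{t-1}). \tag{3.2}$$

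**Theorem 3.1.** *The following statements are equivalent.*

*(i) The sequence $(v^\top X_t)$ satisfies the CLT.*

*(ii) $\mathbb E|C|<\infty$, and for $w=\mathbb E[C]$ the variable $D$ is non-degenerate and belongs to $\mathcal D$.*

*In this case $(D_t-\mathbb E[D])$ is a martingale difference sequence, its partial sums satisfy the invariance principle with normalization $a_n^D$, and*
$$\frac{S_n-n\,\mathbb E[D]}{a_n^D}\xrightarrow{d}N(0,1).$$

**Remark 3.2.** If (ii) holds, $A$ is integrable and $I-\mathbb E[A]$ is invertible, then
$$D_t=v^\top(I-\mathbb E[A])^{-1}\big((A_t-\mathbb E[A])X_{t-1}+B_t\big).$$
This is the decomposition of Gordin (1969). The theorem shows that such a decomposition exists whenever the CLT holds, even if $A$, $B$ and $Y$ have no moments.

The correction in (3.2) cannot be omitted. Take $Y_t=\xi_t+\zeta_t-\zeta_{t-1}$ for independent iid sequences with $\xi$ standard normal. This is a linear functional of the solution $(\xi_t,\zeta_t,\zeta_{t-1})$ to an equation (1.4), and it satisfies the CLT whatever the law of $\zeta$.

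We first isolate the directions in which the state cannot cancel. Let $\mathcal H$ be the smallest affine subspace carrying $C$. Let $\mathcal H_0$ be the parallel linear subspace and $\pi$ the orthogonal projection onto $\mathcal H_0$.

We have $C=v+A_1^\top C_1$, where $C_1$ is a copy of $C$ independent of $A_1$. By Fubini's theorem and minimality, $y\mapsto v+A^\top y$ maps $\mathcal H$ into itself a.s. Thus $A^\top\mathcal H_0\subset\mathcal H_0$, that is, $\pi A=\pi A\pi$. For any fixed $w\in\mathcal H$ put
$$\eta_t=v+A_t^\top w-w\in\mathcal H_0,\qquad U_t=\pi X_t,\qquad\widehat A_t=\pi A_t|_{\mathcal H_0},\qquad\widehat\Pi_t=\widehat A_t\cdots\widehat A_1.$$
Then
$$U_t=\widehat A_tU_{t-1}+\pi B_t,\qquad D_t=\eta_t^\top U_{t-1}+w^\top B_t. \tag{3.3}$$
By telescoping,
$$G_n:=\sum_{t=1}^n\widehat\Pi_{t-1}^\top\eta_t=\sum_{t=0}^{n-1}\Pi_t^\top v+\Pi_n^\top w-w\to C-w\quad\text{a.s.} \tag{3.4}$$
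Write $R=|U_0-U_0^*|$. If $\mathcal H_0=\{0\}$, all statements about $U$ below are trivial.

**Lemma 3.3.** *Let $w\in\mathcal H$.*

**1.** *There are $\delta>0$ and $m\ge1$ such that*
$$\mathbb P(|G_n^\top u-z|>\delta|u|)\ge\delta,\qquad n\ge m,\quad z\in\mathbb R,\quad0\ne u\in\mathcal H_0. \tag{3.5}$$

**2.** *We have $L_R=O(L_D)$ and $L_U=O(1+L_D)$.*

**3.** *If $\mathbb E|D|^p<\infty$ for some $p\ge1$, then $\mathbb E\|\widehat\Pi_t\|^p\le c\rho^t$, and $U$, $\eta$, $w^\top B$ and $C$ are integrable. If in addition $w=\mathbb E[C]$, then $\mathbb E[D_t\mid\mathcal F_{t-1}]=\mathbb E[D]$.*

*Proof.* **1.** Let primes denote independent copies. By (3.4),
$$\mathbb E[1\wedge|(G_n-G_n')^\top u|]\to\mathbb E[1\wedge|(C-C')^\top u|]$$
uniformly on the unit sphere of $\mathcal H_0$. The limit is continuous, and it is positive by the minimality of $\mathcal H$. If (3.5) fails for a unit vector $u$, the left side is at most $4\delta$. This is impossible for small $\delta$ and large $n$.

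**2.** We have $\sum_{t\le m}(D_t-D_t^*)=G_m^\top(U_0-U_0^*)$, and the two factors are independent. So (3.5) gives
$$\delta\,\mathbb P(R>x)\le2m\,\mathbb P\big(|D|>\delta x/(2m)\big).$$
Also $\mathbb P(|U|>x+c)\le2\mathbb P(R>x)$ if $\mathbb P(|U|\le c)\ge1/2$. Integrate these two bounds.

**3.** The same bounds give $\mathbb E|U|^p<\infty$. Hence $|U_t-U_t^*|^p=|\widehat\Pi_t(U_0-U_0^*)|^p$ is uniformly integrable. It tends to zero a.s., and therefore in $L^1$.

The vector $U_0-U_0^*$ is not carried by a proper subspace of $\mathcal H_0$. So $T\mapsto(\mathbb E|T(U_0-U_0^*)|^p)^{1/p}$ is a norm on linear maps defined on $\mathcal H_0$; a related argument is used by Bougerol and Picard (1992). By equivalence of norms and independence,
$$\mathbb E\|\widehat\Pi_t\|^p\le c\,\mathbb E|U_t-U_t^*|^p\to0,\qquad\mathbb E|\eta_1|^p\le c\,\mathbb E|D_1-D_1^*|^p<\infty.$$
Submultiplicativity makes the decay geometric. Now (3.3) and (3.4) show that $w^\top B$ and $C$ are integrable. If $w=\mathbb E[C]$, taking expectations in $C=v+A_1^\top C_1$ gives $\mathbb E[\eta]=0$. The last claim then follows from (3.3). ∎

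*Proof of Theorem 3.1.* Put $M_n=D_1+\dots+D_n$. The differences $M_n-S_n=(w-v)^\top(X_n-X_0)$ form a tight sequence. So for every $w$, relation (1.3) is equivalent to the same relation for $M_n$.

*(ii) implies (i).* Note that $\mathbb E[C]\in\mathcal H$. By (3.3),
$$|D_t-D_t^*|\le K_tR,\qquad K_t=|\eta_t|\,\|\widehat\Pi_{t-1}\|.$$
Lemma 3.3 gives $\mathbb E[K_t]\le c\rho^t$, $L_R=O(L_D)$ and the martingale property. By Lemma 2.2, Theorem 2.1 applies to $D_t-\mathbb E[D]$, with $r_h=0$. This proves (i) and the final assertions.

*(i) implies (ii).* Take any $w\in\mathcal H$ for the moment.

*Step 1: restarting the chain.* Let $U'$ be a copy of $U$ independent of everything else. Restart (3.3) at time $k$ from $U'$, and let $M'_{k,n}$ be the sum of the resulting $D_t$ over $k<t\le n$. Then
$$M_n=M_k+M'_{k,n}+G_{k,n}^\top(U_k-U'),$$
where $G_{k,n}$ is $G_{n-k}$ computed from $A_{k+1},\dots,A_n$. By (3.4) the $G_{k,n}$ are tight, so Lemma 2.3 applies. We may therefore write
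$$M_n-b_n=(M_k-b_k)+G_{k,n}^\top U_k+\zeta_{k,n}, \tag{3.6}$$
where $\zeta_{k,n}=M'_{k,n}-G_{k,n}^\top U'+b_k-b_n$. The pair $(G_{k,n},\zeta_{k,n})$ is independent of $\mathcal F_k$, and the family $(\zeta_{k,n}/a_n)_{k\le n}$ is tight.

*Step 2: maximal inequalities.* We adapt the Lévy–Ottaviani argument, using (3.6) with horizon $2n$. Let $n\ge m$ and let $\lambda$ be large.

Consider the event that $k\le n$ is the first time at which $|U_k|>\lambda a_{2n}$. On this event, (3.5) gives
$$\mathbb P\big(|M_k-b_k+G_{k,2n}^\top U_k|>\delta\lambda a_{2n}\mid\mathcal F_k\big)\ge\delta.$$
By tightness, $\mathbb P(|\zeta_{k,2n}|>\delta\lambda a_{2n}/2)\le\delta/2$. Summing over $k$, we get
$$\mathbb P\big(\max_{k\le n}|U_k|>\lambda a_{2n}\big)\le\frac2\delta\,\mathbb P\big(|M_{2n}-b_{2n}|>\delta\lambda a_{2n}/2\big). \tag{3.7}$$

Next let $k\le n$ be the first time at which $|M_k-b_k|>\lambda^2a_{2n}$. If $|U_k|\le\lambda a_{2n}$, then $|G_{k,2n}^\top U_k+\zeta_{k,2n}|\le\lambda^2a_{2n}/2$ with conditional probability at least $1/2$. Hence
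$$\mathbb P\big(\max_{k\le n}|M_k-b_k|>\lambda^2a_{2n}\big)\le\mathbb P\big(\max_{k\le n}|U_k|>\lambda a_{2n}\big)+2\,\mathbb P\big(|M_{2n}-b_{2n}|>\lambda^2a_{2n}/2\big). \tag{3.8}$$
Since the limit law is Gaussian, the upper limits in $n$ of (3.7) and (3.8) decay faster than any power of $\lambda$.

*Step 3: moments.* We have $|D_k|\le|M_k-b_k|+|M_{k-1}-b_{k-1}|+|b_k-b_{k-1}|$. So Step 2 and Lemma 2.3 show that $V_t=(U_t,D_t)$ satisfies (2.11).

By (3.3), $(V_t)$ solves an affine recursion. Its Lipschitz constants satisfy $\Lambda_t\le\|\widehat\Pi_t\|+|G_t-G_{t-1}|\to0$ a.s. Lemma 2.4 now gives $\mathbb E|D|<\infty$ and, along the powers of two,
$$n\,\mathbb E[|D|\mathbf 1(|D|>a_n)]=o(a_n). \tag{3.9}$$
By Lemma 3.3, $\mathbb E|C|<\infty$. The point $w\in\mathcal H$ was arbitrary, so we may now take $w=\mathbb E[C]$. Then $(D_t-\mathbb E[D])$ is a martingale difference sequence.

*Step 4: slow variation.* Split $D_t$ into $D_t^{(a_n)}$ and a remainder, and center both parts conditionally on $\mathcal F_{t-1}$. Orthogonality and (3.9) give, along the powers of two,
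$$\mathbb E|M_n-n\mathbb E[D]|\le(nL_D(a_n))^{1/2}+o(a_n).$$
The limit in (1.3) is non-degenerate. Hence $D$ is non-degenerate, and $\liminf nL_D(a_n)/a_n^2>0$ along the powers of two. By (3.9) and Lemma 2.4, $D\in\mathcal D$. ∎

### 3.2. The univariate case

On the line the criterion is exactly the iid one.

**Theorem 3.4.** *Let $d=1$. Then $(X_t)$ satisfies the CLT if and only if $X\in\mathcal D$. In this case $\mathbb E|A|<1$ and, with $\overline X_t=X_t-\mathbb E[X]$,*
$$\frac1{a_n^X}\sum_{t=1}^{[n\cdot]}\overline X_t\xrightarrow{d}\sigma W,\qquad\frac{\sum_{t=1}^n\overline X_t}{(\sum_{t=1}^n\overline X_t^2)^{1/2}}\xrightarrow{d}N(0,\sigma^2),\qquad\sigma^2=\frac{1+\mathbb E[A]}{1-\mathbb E[A]}.$$
*In terms of the coefficients:*

**1.** *If $1<\mathbb E[A^2]\le\infty$, the CLT fails.*

**2.** *If $\mathbb E[A^2]<1$, it holds if and only if $B\in\mathcal D$.*

**3.** *If $\mathbb E[A^2]=1$, it holds whenever $B\in\mathcal D$.*

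**Remark 3.5.** This covers both recursions of Matsui and Mikosch (2025), without their sign, mixing, independence, non-arithmeticity and additional moment assumptions. The variance agrees with theirs in the Grincevičius–Grey case. In the Kesten–Goldie case, the constant in Section 3.4 of their arXiv version has an extra factor $1/(2\mathbb E[A^2\log A])$. Theorem 3.4 shows that this factor should be absent.

*Proof.* Let $X\in\mathcal D$. For $p<2$, uniform integrability gives
$$(\mathbb E|A|^p)^t\,\mathbb E|X_0-X_0^*|^p=\mathbb E|X_t-X_t^*|^p\to0.$$
Thus $\mathbb E|A|^p<1$ for all $p\in(0,2)$, and $\mathbb E[A^2]\le1$. Apply Lemma 2.2 with $K_t=|\Pi_t|$ and $R=|X_0-X_0^*|$. Theorem 2.1 with $r_h=(\mathbb E[A])^h$ yields the two limits.

Conversely, assume the CLT. Then $D\in\mathcal D$ by Theorem 3.1 with $v=1$. If $\mathcal H_0=\mathbb R$, Lemma 3.3 gives $\mathbb E|A|<1$. Otherwise $C$ is constant, so $A$ is constant, and $|A|<1$ by (1.5). In both cases $a=\mathbb E[A]\in(-1,1)$ and $w=1/(1-a)$. Therefore
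$$(1-a)D_t=X_t-aX_{t-1},\qquad X_t=(1-a)\sum_{j\ge0}a^jD_{t-j}.$$
The first identity gives $L_D=O(L_X)$. The second, together with convexity and (2.2), gives
$$x^2\,\mathbb P(|X|>2x)\le x\,\mathbb E[(|X|-x)_+]\le x\,\mathbb E[(c|D|-x)_+]=o(L_D(x)).$$
Hence $X\in\mathcal D$. Statement 1 follows as well.

Suppose $\mathbb E[A^2]\le1$ and $B\in\mathcal D$. Since $B_1=X_1-A_1X_0$, (2.1) gives $L_B=O(L_X)$. By (2.3), Lemma A.1 applies to
$$|X_k|\le|\Pi_k||X_0|+\sum_{j=1}^k|A_k\cdots A_{j+1}B_j|,$$
and yields $X\in\mathcal D$.

Finally, suppose $\mathbb E[A^2]<1$ and $X\in\mathcal D$. By (2.1) and (2.3), $x^2\mathbb P(|B|>x)=o(L_X(x))$ and
$$L_X^{1/2}\le\big((\mathbb E[A^2])^{1/2}+o(1)\big)L_X^{1/2}+L_B^{1/2}.$$
So $L_X=O(L_B)$, and $B\in\mathcal D$. ∎

### 3.3. The square-integrable case

Here the criterion reduces to linear algebra. By (3.4), $\mathcal H$ is the smallest non-empty affine subspace that is a.s. invariant under $y\mapsto v+A^\top y$. Thus it is determined by $v$ and the support of $A$.

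Let $\varrho$ be the spectral radius of $\mathbb E[\widehat A\otimes\widehat A]$, with $\varrho=0$ if $\mathcal H_0=\{0\}$. Since $(\mathbb E[\widehat A\otimes\widehat A])^t=\mathbb E[\widehat\Pi_t\otimes\widehat\Pi_t]$, we have
$$\mathbb E\|\widehat\Pi_t\|^2\asymp\big\|(\mathbb E[\widehat A\otimes\widehat A])^t\big\|. \tag{3.10}$$
The same relation holds for any square-integrable iid matrices.

**Theorem 3.6.** *Assume $\mathbb E[\|A\|^2+|B|^2]<\infty$. Exclude the trivial case in which $Y_t=\mu+z^\top(X_t-X_{t-1})$ a.s. for some constants $\mu$ and $z$. Then $(Y_t)$ satisfies the CLT if and only if $\varrho\le1$.*

*If $\varrho=1$ and $\mathbb E[\|A\|^{2+\varepsilon}+|B|^{2+\varepsilon}]<\infty$ for some $\varepsilon>0$, then*
$$a_n^D\asymp\sqrt{n(\log n)^\nu},$$
*where $\nu$ is the largest size of a Jordan block of $\mathbb E[\widehat A\otimes\widehat A]$ with eigenvalue of modulus one.*

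**Remark 3.7.** By (3.10), $\varrho$ is at most the spectral radius of $\mathbb E[A\otimes A]$. If the latter is at most one, then every non-trivial linear functional satisfies the CLT.

If $\varrho\le1$ and $\mathcal H_0=\mathbb R^d$, the proof gives $X\in\mathcal D$ and $L_X\asymp L_D$. Then $\max_{t\le n}|X_t|/a_n^D\xrightarrow{\mathbb P}0$, so the invariance principle holds for $(Y_t)$ itself.

Arbitrarily high powers of the logarithm occur. Let $A=\xi(I+N)$, where $N$ is nilpotent of order $d$, $\mathbb E[\xi^2]=1$ and $|\xi|$ is not constant. Let $B$ be an independent standard normal vector. Then $\nu=2d-1$ for every $v$ outside the range of $N^\top$.

**Lemma 3.8.** *Let $(X_t)$ be any stationary solution to (1.4) with $\Pi_t\to0$ a.s. and square-integrable coefficients. If $\mathbb E[A\otimes A]$ has spectral radius at most one, then $X\in\mathcal D$.*

*Proof.* We may assume $X\neq0$, and we use induction on $d$. Let $E\ne\{0\}$ be a minimal subspace with $AE\subset E$ a.s. The orthogonal projection $X_t^\perp$ of $X_t$ onto $E^\perp$ solves a recursion of smaller dimension. By (3.10) this recursion satisfies the same assumptions, so $X^\perp\in\mathcal D$.

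The map $q\mapsto\mathbb E[q(A\,\cdot)]$ preserves the cone of non-negative quadratic forms on $E$. By the Perron–Frobenius theorem for cones, it has an eigenvector $q\ne0$ in this cone. By (3.10) the eigenvalue is at most one. The kernel of $q$ is a.s. invariant under $A$, so $q$ is positive definite by minimality. Hence $K_k=\|\Pi_k|_E\|$ satisfies $\sup_k\mathbb E[K_k^2]<\infty$. Now
$$|X_k|\le K_k|X_0|+\zeta_k,\qquad\zeta_k=\|\Pi_k\||X_0^\perp|+\sum_{j=1}^k|A_k\cdots A_{j+1}B_j|.$$
The variable $\zeta_k$ is integrable, and (2.3) gives $x^2\mathbb P(\zeta_k>x)=o(1+L_{X^\perp}(x))=o(L_X(x))$. Lemma A.1 completes the proof. ∎

*Proof of Theorem 3.6.* *Necessity.* By Theorem 3.1 and Lemma 3.3, $\sup_t\mathbb E\|\widehat\Pi_t\|^p<\infty$ for $1\le p<2$. Let $\varrho_K$ be defined like $\varrho$, with $\widehat A\,\mathbf 1(\|\widehat A\|\le K)$ in place of $\widehat A$. The norm of the truncated product has second moment at most $K^{(2-p)t}\mathbb E\|\widehat\Pi_t\|^p$. So $\varrho_K\le K^{2-p}$. Let $p\uparrow2$ and then $K\to\infty$. Continuity of the spectral radius gives $\varrho\le1$.

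*Sufficiency.* Lemma 3.8 gives $U\in\mathcal D$. By (3.3), $D$ is integrable for every $w\in\mathcal H$. So $\mathbb E|C|<\infty$ by Lemma 3.3, and we take $w=\mathbb E[C]$. Since the trivial case is excluded, $D$ is non-degenerate. By (3.3), (2.3) and Lemma 3.3,
$$x^2\,\mathbb P(|D|>x)=o(1+L_U(x))=o(L_D(x)).$$
Thus Theorem 3.1 applies.

*The normalization.* Put $\overline U_t=U_t-\mathbb E[U]$. By (2.1), (3.3) and Lemma 3.3, $L_{D-\mathbb E[D]}\asymp L_{\overline U}$. It suffices to show that $L_{\overline U}(x)\asymp(\log x)^\nu$.

With the centered vectors $\overline B_j=\pi B_j+(\widehat A_j-I)\mathbb E[U]$, write
$$\overline U_k=\widehat\Pi_k\overline U_0+N_k,\qquad N_k=\sum_{j=1}^k\widehat A_k\cdots\widehat A_{j+1}\overline B_j.$$
The summands of $N_k$ are orthogonal. Since $N_l\xrightarrow{d}\overline U$, some $N_l$ has non-singular covariance on $\mathcal H_0$. For an independent copy $N_l'$, (3.10) gives
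$$\mathbb E|N_{k+l}|^2-\mathbb E|N_k|^2=\mathbb E|\widehat\Pi_kN_l'|^2\asymp k^{\nu-1}.$$
Hence $\mathbb E|N_k|^2\asymp k^\nu$.

By Lemma 3.3, $L_{\overline U}(x)\le2\mathbb E|N_k|^2+cx\rho^k$. Taking $k$ to be a large multiple of $\log x$ gives the upper bound.

For the lower bound, the function $\phi(y)=|y|^2-(|y|-x)_+^2$ is convex, and $\mathbb E[\overline U_k\mid N_k]=N_k$. By (2.2) and Jensen's inequality,
$$L_{\overline U}(x)\sim\mathbb E[\phi(\overline U_k)]\ge\mathbb E[\phi(N_k)]\ge\mathbb E|N_k|^2-x^{-\varepsilon}\,\mathbb E|N_k|^{2+\varepsilon}.$$
The last moment is at most $c^k$. Take $k$ to be a small multiple of $\log x$. ∎

## 4. Non-linear examples

### 4.1. Monotone recursions

Consider (2.4) for non-decreasing Lipschitz maps of a closed interval of $\mathbb R$. Examples are $\max(Ax,B)$ with $A\ge0$, and $(Ax^2+B)^{1/2}$ on $[0,\infty)$ with $A,B\ge0$. We assume
$$\sum_{t\ge1}\|\Lambda_t\wedge1\|_2<\infty. \tag{4.1}$$
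This holds if $\mathbb E[\Lambda_1^q]<\infty$ for some $q>0$ and $\mathbb E[\log\Lambda_k]<0$ for some $k$.

**Theorem 4.1.** *A non-degenerate stationary solution satisfies the CLT if and only if $X\in\mathcal D$. In this case the centered sums satisfy the invariance principle, with a normalization of the same order as $a_n^X$.*

*Proof.* The chain is stochastically monotone. Using conditional quantiles, we can represent $(X_1,\dots,X_n)$ as a non-decreasing function of independent uniform variables. Hence this vector is associated: any two bounded non-decreasing functions of it have non-negative covariance; see Esary et al. (1967).

If $X\in\mathcal D$, apply Lemma 2.2 with $K_t=\Lambda_t$ and $R=|X_0-X_0^*|$, and then Theorem 2.1. Association gives $\liminf s^2(x)\ge1$.

Conversely, assume (1.3). By (4.1), $\sum_t\Lambda_t<\infty$ a.s. Restarting the chain at time $k$ shows that Lemma 2.3 applies to $S_n$. Let $q_n$ be the smallest median of $\max_{t\le n}X_t$. The events
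$$\Big\{\max_{t\le n}X_t>q_n+2\lambda a_n\Big\},\qquad\Big\{\sum_{t\le n}(X_t\wedge q_n)\ge b_n-\lambda a_n\Big\}$$
are increasing, and together they imply $S_n>b_n+\lambda a_n$. For $\lambda\ge1$ and large $n$, the second has probability at least $\frac12-\mathbb P(S_n<b_n-\lambda a_n)\ge\frac14$. Thus
$$\mathbb P\big(\max_{t\le n}X_t>q_n+2\lambda a_n\big)\le4\,\mathbb P(S_n-b_n>\lambda a_n). \tag{4.2}$$
For $\lambda=2$ the right side is eventually below $1/4$. By stationarity, $q_{2n}\le q_n+4a_n$. Hence $q_n\le ca_n$ along the powers of two.

Now (4.2), and the same argument for $(-X_t)$, give (2.11). By Lemma 2.4, $n\mathbb E[|X|\mathbf 1(|X|>a_n)]=o(a_n)$ along the powers of two. Along these integers $S_n=\sum_{t\le n}X_t^{(a_n)}$ with probability tending to one. By (2.5) and (2.10),
$$\operatorname{var}\Big(\sum_{t\le n}X_t^{(a_n)}\Big)\le cn\big(L_X(a_n)+a_n\mathbb E[|X|\mathbf 1(|X|>a_n)]\big)=cnL_X(a_n)+o(a_n^2).$$
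The limit in (1.3) is non-degenerate, so $\liminf nL_X(a_n)/a_n^2>0$. Lemma 2.4 gives $X\in\mathcal D$. ∎

### 4.2. GARCH processes

Let $(Z_t)$ be iid with mean zero and variance one. Consider a stationary causal solution to
$$Y_t=\sigma_tZ_t,\qquad\sigma_t^2=\alpha_0+\sum_{j=1}^p(\alpha_jY_{t-j}^2+\beta_j\sigma_{t-j}^2),$$
where $\alpha_0>0$ and $\alpha_j,\beta_j\ge0$. Zero coefficients are allowed, so all orders are covered. The next theorem includes every stationary integrated GARCH process; for the critical GARCH(1,1) case see Jakubowski and Szewczak (2021).

**Theorem 4.2.** *The following statements are equivalent:*

*(i) $\sum_{j=1}^p(\alpha_j+\beta_j)\le1$;*

*(ii) $Y\in\mathcal D$;*

*(iii) $S_{[n\cdot]}/a_n\xrightarrow{d}W$ for some $a_n>0$.*

*In this case one can take $a_n=a_n^Y$, and $S_n/(\sum_{t\le n}Y_t^2)^{1/2}\xrightarrow{d}N(0,1)$.*

*Proof.* Define $V_t\in[0,\infty)^p$ by
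$$V_{t,j}=\alpha_0\mathbf 1(j=1)+\sum_{i=j}^p(\alpha_iY_{t+j-i}^2+\beta_i\sigma_{t+j-i}^2).$$
Then $V_t=A_tV_{t-1}+\alpha_0e_1$, where $A_te_1=(\alpha_jZ_t^2+\beta_j)_{j\le p}$ and $A_te_{j+1}=e_j$. In this proof $|\cdot|$ is the $\ell^1$-norm and $\|\cdot\|$ the induced matrix norm.

We have $V_{t,1}=\sigma_{t+1}^2$ and $V_{t,j}\le\sigma_{t+j}^2$. Since $\mathbb P(|Z|\ge1)>0$, it follows that
$$L_{|V|^{1/2}}=O(L_Y). \tag{4.3}$$

From $V_0\ge\alpha_0\sum_kA_0\cdots A_{-k}e_1$ and $A_te_{j+1}=e_j$ we get $A_0\cdots A_{-k}\to0$ a.s. For iid matrices with $\mathbb E[\log^+\|A\|]<\infty$, this forces a negative top Lyapunov exponent; see Bougerol and Picard (1992), Lemma 3.4. As $\mathbb E\|A\|<\infty$, we obtain $\mathbb E\|\Pi_t\|^q\le c\rho^t$ for some $q\in(0,1)$.

*(i) implies (ii).* The column sums of $\mathbb E[A]$ are at most one, so $\mathbb E\|\Pi_k\|\le p$. We have $|V_k|^{1/2}\le\|\Pi_k\|^{1/2}|V_0|^{1/2}+\zeta_k$ with a square-integrable $\zeta_k$. Lemma A.1 gives $|V|^{1/2}\in\mathcal D$. Since $|Y_t|\le|Z_t||V_{t-1}|^{1/2}$, (2.3) and (4.3) give $Y\in\mathcal D$.

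*(ii) implies (iii).* We have
$$|Y_t-Y_t^*|\le|Z_t|\,\|\Pi_{t-1}\|^{1/2}\,|V_0-V_0^*|^{1/2}.$$
By (4.3) and Lemma 2.2, Theorem 2.1 applies with $r_h=0$. It also gives the studentized limit.

*(iii) implies (i).* From (iii) we get $a_{2n}\sim\sqrt2a_n$ and $\max_{t\le n}|Y_t|/a_n\xrightarrow{\mathbb P}0$. Stopping at the first $t$ with $\sigma_t>x$ gives
$$\mathbb P(|Z|\ge1)\,\mathbb P\big(\max_{t\le n}\sigma_t>x\big)\le\mathbb P\big(\max_{t\le n}|Y_t|>x\big).$$
Hence $\max_{t\le n}|V_t|^{1/2}/a_n\xrightarrow{\mathbb P}0$. The vector $(V_{t,j}^{1/2})_{j\le p}$ solves a recursion (2.4) with Euclidean Lipschitz constants $\Lambda_t\le\|\Pi_t\|^{1/2}$. By Lemma 2.4, $\mathbb E|V|^s<\infty$ for $s<1$.

Since $V_t\ge\alpha_0\Pi_te_1$ and $A_te_{j+1}=e_j$, we get $\sup_t\mathbb E\|\Pi_t\|^s<\infty$. As in the proof of Theorem 3.6, the spectral radius of $\mathbb E[A\mathbf 1(\|A\|\le K)]$ is at most $K^{1-s}$. So that of $\mathbb E[A]$ is at most one. The characteristic polynomial of $\mathbb E[A]$ is $z^p-\sum_j(\alpha_j+\beta_j)z^{p-j}$, which has a root greater than one if (i) fails. ∎

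## Appendix A. A criterion for slow variation of the truncated second moment

**Lemma A.1.** *Let $R\ge0$ be not a.s. zero. Suppose that for every $k\ge1$ the variable $R$ is stochastically dominated by $K_kR+\zeta_k$, where $K_k,\zeta_k\ge0$ and the following conditions hold.*

**1.** *$K_k$ is independent of $R$, $\sup_k\mathbb E[K_k^2]<\infty$, and $K_k\xrightarrow{\mathbb P}0$.*

**2.** *For each $k$, $\mathbb E[\zeta_k]<\infty$ and $x^2\mathbb P(\zeta_k>x)=o(L_R(x))$.*

*Then $R\in\mathcal D$.*

*Proof.* *Finite mean.* Choose $k$ with $\mathbb E[K_k]\le1/2$. By concavity,
$$\mathbb E[R\wedge x-(R/2)\wedge x]\le\mathbb E[\zeta_k].$$
Fatou's lemma gives $\mathbb E[R]<\infty$. Thus $\ell(x):=L_R(x)/x^2\le\mathbb E[R]/x$.

*Dyadic shells are negligible.* Put $h_k(y)=y^{-2}\mathbb P(2K_ky>1)$ for $y>0$. These functions are uniformly bounded. For fixed $k$, $h_k(y)\to0$ as $y\downarrow0$. For fixed $y_0>0$, $\sup_{y\ge y_0}h_k(y)\to0$ as $k\to\infty$.

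Given $\varepsilon>0$, we can therefore choose $k_1<k_2<\cdots$ such that the sets $\{h_{k_j}>\varepsilon\}$ are disjoint. For a large fixed $J$, the average of $h_{k_1},\dots,h_{k_J}$ is at most $2\varepsilon$ everywhere. Average the inequalities
$$\mathbb P(R>x)\le\mathbb P(2K_kR>x)+\mathbb P(2\zeta_k>x)$$
over these $J$ indices. We obtain
$$\mathbb P(R>x)\le\mathbb E[1\wedge(2\varepsilon R^2/x^2)]+o(\ell(x))\le\mathbb P(R>2x)+(8\varepsilon+o(1))\,\ell(x).$$
Hence $\mathbb P(x<R\le2x)=o(\ell(x))$.

*The whole tail is negligible.* Put $r(x)=\mathbb P(R>x)/\ell(x)\in[0,1]$. The last relation implies
$$\frac{\ell(2x)}{\ell(x)}=\frac{1+3r(x)}4+o(1),\qquad r(2x)=\frac{4r(x)}{1+3r(x)}+o(1).$$
The map $r\mapsto4r/(1+3r)$ is increasing and lies strictly above the diagonal on $(0,1)$. If $\limsup r(x)>0$, then for some large $x$ we have $r(2^jx)\ge1/2$ for all large $j$. In that case $\liminf_j\ell(2^{j+1}x)/\ell(2^jx)\ge5/8$, which contradicts $\ell(y)\le\mathbb E[R]/y$. So $r(x)\to0$, and this is (1.1). ∎
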